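\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\epsilon}
\newcommand{\qv}{\widetilde{[\X]}}

\begin{document}

\title{A short proof of the It\^o formula for Banach space valued
processes with a $\chi$-quadratic variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the It\^o formula of Di Girolami and
Russo for continuous processes which take values in a separable Banach
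space and admit a $\chi$-quadratic variation. The Hessian along the path
is compared with a fixed countable list of deterministic step functions,
to which the definition of $\chi$-quadratic variation applies directly.
The formula then follows from Taylor's expansion and one inequality. This
inequality replaces the restriction to a separable subspace, the diagonal
extraction, the almost sure weak star convergence and the separate
remainder estimate of the original proof. It also gives uniform
convergence in probability of the regularized forward integrals, under a
strictly weaker boundedness assumption.
\end{abstract}

\noindent[\textbf{2010 Math Subject Classification}:] 60H05, 60G07, 60H99.

\section{Introduction}

The aim of this paper is to derive the It\^o formula of calculus via
regularization in Banach spaces directly from the definitions. That
formula is Theorem 5.2 of Di Girolami and Russo \cite{DGR}, and it is the
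main result of their paper.

For real integrators, F\"ollmer \cite{Fo} discovered that It\^o's formula
needs only a quadratic variation, and Russo and Vallois \cite{RV} obtained
the analogous result with regularizations in place of subdivisions. For
Banach space valued integrators, the formulae of \cite{MP,Di} involve a
tensor quadratic variation and concern processes close to semimartingales.
They do not cover the window $(W_{t+x})_{x\in[-\tau,0]}$ of a Brownian
motion $W$, see Propositions 4.5 and 4.7 of \cite{DGR}. The solution
proposed in \cite{DGR} is to test the squared increments of a process $\X$
only against a chosen Banach space $\chi$ of bilinear forms. This produces
a $\chi^*$-valued process $\qv$, the \emph{$\chi$-quadratic variation}, and
an expansion of $F(t,\X_t)$ whenever $D^2F$ is continuous with values in
$\chi$.

The difficulty is the following. The definition of $\qv$ provides
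convergence in probability for each \emph{fixed deterministic}
$\phi\in\chi$, whereas the formula involves $D^2F(s,\X_s)$, which is random
and depends on time. Moreover $\chi$ need not be separable. In \cite{DGR}
this is overcome in four stages (we use the numbering of the version of
January 2013).
\begin{enumerate}
\item The quadratic variation is restricted to a separable subspace of
$\chi$ (Proposition 3.18 and Corollary 3.21).
\item A diagonal extraction and a density argument give almost sure weak
star convergence along a subsequence (Lemma A.1).
\item A second approximation, now in time, turns this into convergence of
Stieltjes integrals (Proposition 3.20).
\item The Taylor remainder is estimated separately, using the compactness
of the closed convex hull of each trajectory.
\end{enumerate}
We know of no simpler proof in the later literature. The surveys
\cite{DFR,CDR} take the theorem from \cite{DGR}. Hirai \cite{Hi} proves a
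pathwise formula for c\`adl\`ag Banach space valued paths, but along
partitions and assuming a tensor quadratic variation and a finite
$2$-variation, so it is a different statement.

Our observation is that the convergence never has to be made almost sure.
With probability close to one, the whole path $s\mapsto D^2F(s,\X_s)$ is
uniformly close to one of finitely many \emph{deterministic} step
functions, and for each of these the required convergence is part of the
definition. The Taylor remainder is only one more uniformly small
perturbation of the integrand. Thus a single estimate, inequality
\eqref{key}, does the work of all four stages. It uses only boundedness in
probability of the regularized variations. Section \ref{sec:appl} gives a
process for which this holds although the almost sure bounds needed in
stages 2 and 3 are false.

The ingredients are classical, and only their arrangement is claimed here.
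Expanding the regularized increment by Taylor's formula is the method of
\cite{Fo,RV,DGR}. Approximation by step functions is the Helly--Bray
argument, also present in stage 3. Reducing an infinite dimensional
integrand to finitely many fixed vectors is an idea used by Kurtz and
Protter \cite{KP}, and bounds in probability on the integrators are
standard in limit theorems for stochastic integrals \cite{JMP,KP}. The
final iterated limit follows the pattern of Theorem 3.2 in \cite{Bi}. No
result of these works, or of \cite{DGR}, is invoked in the proof.

Section \ref{sec:pre} fixes the notation and Section \ref{sec:chi} recalls
the notion of $\chi$-quadratic variation. The It\^o formula is stated and
proved in Section \ref{sec:ito}. Section \ref{sec:appl} contains the
example, and the Appendix records the routine measurability checks.

\section{Preliminaries}\label{sec:pre}

We fix $T>0$, a complete probability space $(\Omega,\mathcal F,\P)$ and a
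real separable Banach space $B$. No filtration is needed. As usual,
$(B\hat\otimes_\pi B)^*$ is identified with the space of bounded bilinear
forms on $B$. For a function $f$ from $[0,T]$ to a normed space we write
$\|f\|_\infty=\sup_{t\le T}\|f_t\|$. Processes $Z^\eps$ converge
\textbf{ucp} to $Z$ if $\|Z^\eps-Z\|_\infty\to0$ in probability.

The letter $\X$ denotes a continuous $B$-valued process indexed by $[0,T]$.
We put $\X_t=\X_T$ for $t>T$ and
\[
\Delta^\eps_s=\X_{s+\eps}-\X_s,\qquad s\in[0,T],\ \eps\in[0,1].
\]
A function $F:[0,T]\times B\to\R$ is \textbf{of class $C^{1,2}$} if it is
continuously Fr\'echet differentiable, with partial derivatives
$\partial_tF$ and $DF$, and has a continuous second Fr\'echet derivative in
the space variable, $D^2F:[0,T]\times B\to(B\hat\otimes_\pi B)^*$.

We recall how the Stieltjes integral is defined. Let $E$ be a Banach space
and let $G:[0,T]\to E^*$ be c\`adl\`ag with finite total variation
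$\|G\|_{Var}$. A \textbf{step function} $h:[0,T]\to E$ takes constant
values $\phi_1,\dots,\phi_p$ on intervals
$[t_0,t_1],\,]t_1,t_2],\dots,\,]t_{p-1},t_p]$, where $0=t_0<\dots<t_p=T$.
For such $h$,
\begin{equation}\label{stieltjes}
\int_0^t\langle h_s,dG_s\rangle
=\sum_{i=1}^p\langle\phi_i,G_{t_i\wedge t}-G_{t_{i-1}\wedge t}\rangle .
\end{equation}
This is linear in $h$, c\`adl\`ag in $t$, and bounded in absolute value by
$\|G\|_{Var}\|h\|_\infty$. It therefore extends, with the same three
properties, to uniform limits of step functions, and in particular to
continuous $h$.

\section{Chi-quadratic variation}\label{sec:chi}

The two definitions of this section are Definitions 3.1 and 3.8--3.9 of
\cite{DGR}.

\begin{dfn}
A \textbf{Chi-subspace} is a Banach space $\chi$ which is continuously
included in $(B\hat\otimes_\pi B)^*$.
\end{dfn}

For $x\in B$ we regard $x\otimes x$ as the element $\phi\mapsto\phi(x,x)$ of
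$\chi^*$. It depends continuously on $x$. For $\eps>0$ and $\phi\in\chi$ we
set
\[
[\X]^\eps(\phi)_t=\frac1\eps\int_0^t
\langle\phi,\Delta^\eps_s\otimes\Delta^\eps_s\rangle\,ds,
\qquad
V_\eps=\frac1\eps\int_0^T
\|\Delta^\eps_s\otimes\Delta^\eps_s\|_{\chi^*}\,ds .
\]

\begin{dfn}\label{def:qv}
The process $\X$ \textbf{admits a $\chi$-quadratic variation} if it
satisfies the two conditions below.
\begin{description}
\item[H1] Every sequence $\eps_n\downarrow0$ has a subsequence such that
$\sup_kV_{\eps_{n_k}}<\infty$ a.s.
\item[H2] For each $\phi\in\chi$, $[\X]^\eps(\phi)$ converges ucp to a
continuous process $[\X](\phi)$ as $\eps\to0$. Moreover there is a
measurable $\chi^*$-valued process $\qv$, whose paths are a.s.\ c\`adl\`ag
and of bounded variation, such that
$\langle\phi,\qv_t\rangle=[\X](\phi)_t$ a.s.\ for each $\phi$ and each $t$.
\end{description}
\end{dfn}

\begin{rem}\label{rem:qv}
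\begin{enumerate}
\item For fixed $\phi$, the processes $\langle\phi,\qv\rangle$ and
$[\X](\phi)$ are right-continuous, hence indistinguishable. So
$[\X]^\eps(\phi)\to\langle\phi,\qv\rangle$ ucp.
\item Condition \textbf{H1} implies boundedness in probability:
\begin{description}
\item[H1$'$] $\displaystyle\lim_{M\to\infty}\limsup_{\eps\to0}\P(V_\eps>M)=0$.
\end{description}
Otherwise there are $c>0$ and $\eps_n\downarrow0$ with
$\P(V_{\eps_n}>n)>c$ for all $n$. Along the subsequence given by
\textbf{H1} we would have $c<\P(\sup_jV_{\eps_{n_j}}>n_k)\to0$ as
$k\to\infty$, which is absurd.
\end{enumerate}
\end{rem}

\begin{nota}
If $h:[0,T]\to\chi$ is a uniform limit of step functions, we write
\[
Q^\eps(h)_t=\frac1\eps\int_0^t
\langle h_s,\Delta^\eps_s\otimes\Delta^\eps_s\rangle\,ds,
\qquad
Q(h)_t=\int_0^t\langle h_s,d\qv_s\rangle .
\]
Both expressions are defined $\omega$ by $\omega$, so $h$ may be random.
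They are linear in $h$, and
\begin{equation}\label{bounds}
\|Q^\eps(h)\|_\infty\le V_\eps\|h\|_\infty,
\qquad
\|Q(h)\|_\infty\le\|\qv\|_{Var}\|h\|_\infty .
\end{equation}
\end{nota}

\section{It\^o formula}\label{sec:ito}

\begin{dfn}
Let $\Y$ be a strongly measurable $B^*$-valued process with a.s.\
integrable paths. The \textbf{forward integral}
$\int_0^\cdot\langle\Y_s,d^-\X_s\rangle$ exists if
$\frac1\eps\int_0^t\langle\Y_s,\Delta^\eps_s\rangle\,ds$ has a limit in
probability for each $t\in[0,T]$ as $\eps\to0$, and the limit process has a
continuous version. It is then defined as that version.
\end{dfn}

\begin{thm}\label{thm:ito}
Suppose that the continuous $B$-valued process $\X$ admits a
$\chi$-quadratic variation for some Chi-subspace $\chi$. Let $F$ be of
class $C^{1,2}$, and assume that $D^2F$ maps $[0,T]\times B$ continuously
into $\chi$. Then the forward integral of $DF(\cdot,\X)$ with respect to
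$\X$ exists and, almost surely, for all $t\in[0,T]$,
\begin{equation}\label{ito}
\begin{split}
F(t,\X_t)=F(0,\X_0)&+\int_0^t\partial_tF(s,\X_s)\,ds
+\int_0^t\langle DF(s,\X_s),d^-\X_s\rangle\\
&+\frac12\int_0^t\langle D^2F(s,\X_s),d\qv_s\rangle .
\end{split}
\end{equation}
Moreover the processes
$I^\eps_t=\frac1\eps\int_0^t\langle DF(s,\X_s),\Delta^\eps_s\rangle\,ds$
converge ucp to the forward integral, and all these conclusions remain true
if \textbf{H1} is replaced by \textbf{H1$'$}.
\end{thm}

\begin{rem}
Without its last sentence, this is Theorem 5.2 of \cite{DGR}. As there,
$\chi$ may be non-separable, and neither $F$ nor its derivatives are
assumed to be bounded on bounded sets.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:ito}]
By Remark \ref{rem:qv} it suffices to work under \textbf{H1$'$} and
\textbf{H2}. After discarding a null set, all paths of $\X$ and $\qv$ have
the stated regularity.

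\medskip\noindent\emph{Step 1: Taylor's formula.}
Set $F(t,x)=F(T,x)+(t-T)\partial_tF(T,x)$ for $t>T$, so that $F$ and
$\partial_tF$ are continuous on $[0,\infty[\,\times B$. Write
$Y_t=F(t,\X_t)$ and, for $(\eps,t)\in[0,1]\times[0,T]$,
\begin{align*}
H^\eps_t&=2\int_0^1(1-\theta)\,
 D^2F(t,\X_t+\theta\Delta^\eps_t)\,d\theta\ \in\chi,\\
A^\eps_t&=\int_0^1\Big(Y_{t+\theta\eps}-Y_{\theta\eps}
 -\int_0^t\partial_tF(s+\theta\eps,\X_{s+\eps})\,ds\Big)d\theta .
\end{align*}
For each $\omega$, both are continuous functions of $(\eps,t)$ on a compact
rectangle. As $\eps\to0$ they therefore converge, uniformly in $t$, to their
values at $\eps=0$, namely
\[
H_t=D^2F(t,\X_t),\qquad
A_t=Y_t-Y_0-\int_0^t\partial_tF(s,\X_s)\,ds .
\]
Taylor's formula, of order one in time and two in space, gives
\[
Y_{s+\eps}-Y_s=\eps\int_0^1\partial_tF(s+\theta\eps,\X_{s+\eps})\,d\theta
+\langle DF(s,\X_s),\Delta^\eps_s\rangle
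+\tfrac12\langle H^\eps_s,\Delta^\eps_s\otimes\Delta^\eps_s\rangle .
\]
Divide by $\eps$ and integrate over $s\in[0,t]$. The left-hand side becomes
$\int_0^1(Y_{t+\theta\eps}-Y_{\theta\eps})\,d\theta$, so
\begin{equation}\label{identity}
I^\eps=A^\eps-\tfrac12Q^\eps(H^\eps).
\end{equation}

\medskip\noindent\emph{Step 2: comparison with deterministic step
functions.}
Let $S$ be a countable dense subset of $[0,T]\times B$. Let
$h^1,h^2,\dots$ list all step functions with values in $D^2F(S)$ built on a
subdivision $t_i=iT/p$, $p\ge1$. By \eqref{stieltjes},
$Q^\eps(h^m)_t-Q(h^m)_t$ is a finite sum of increments of processes
$[\X]^\eps(\phi)-\langle\phi,\qv\rangle$ with deterministic $\phi$. So
\textbf{H2} gives, for each $m$,
\[
r_m(\eps):=\|Q^\eps(h^m)-Q(h^m)\|_\infty\xrightarrow[\eps\to0]{}0
\quad\text{in probability.}
\]
Each path of $H$ is uniformly continuous and stays in the closure of
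$D^2F(S)$ in $\chi$, so $\inf_m\|H-h^m\|_\infty=0$. By \eqref{bounds}, for
every $\omega$,
\[
d_n:=\min_{m\le n}\big(\|H-h^m\|_\infty+\|Q(H-h^m)\|_\infty\big)
\xrightarrow[n\to\infty]{}0 .
\]
Now apply \eqref{bounds} to the decomposition
\[
Q^\eps(H^\eps)-Q(H)
=Q^\eps(H^\eps-h^m)+\big(Q^\eps(h^m)-Q(h^m)\big)+Q(h^m-H),
\]
choosing for each $\omega$ an index $m\le n$ which attains $d_n$. We obtain
\begin{equation}\label{key}
R_\eps:=\|Q^\eps(H^\eps)-Q(H)\|_\infty
\le(1+V_\eps)\big(d_n+\|H^\eps-H\|_\infty\big)+\sum_{m\le n}r_m(\eps).
\end{equation}
For fixed $n$ and $M$, the variable
$M\|H^\eps-H\|_\infty+\sum_{m\le n}r_m(\eps)$ tends to zero in probability.
Hence, for every $\eta>0$,
\[
\limsup_{\eps\to0}\P(R_\eps>2\eta)
\le\limsup_{\eps\to0}\P(1+V_\eps>M)+\P(Md_n>\eta).
\]
Let $n\to\infty$ and then $M\to\infty$. By \textbf{H1$'$}, $R_\eps\to0$ in
probability.

By \eqref{identity}, $I^\eps$ converges ucp to $A-\frac12Q(H)$. As a ucp
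limit of continuous processes, this limit is continuous. It is therefore
the forward integral, and this equality is \eqref{ito}.
\end{proof}

\section{An application of It\^o formula outside Condition H1}
\label{sec:appl}

This section is not needed for Theorem \ref{thm:ito}. It shows that
\textbf{H1$'$} is strictly weaker than \textbf{H1}, even in the presence of
\textbf{H2}.

Let $B$ be the space of square summable complex sequences, regarded as a
real Hilbert space. Let $\chi$ consist of the forms
$\phi_K(x,y)=\langle Kx,y\rangle_B$ with $K$ a compact operator, equipped
with the operator norm. Then $\|x\otimes x\|_{\chi^*}=\|x\|^2$. Given
independent real standard Gaussian variables $\xi_n$, we define
\[
\X_t=\big(2^{-n/2}\,\xi_n\,e^{i2^nt}\big)_{n\ge1},\qquad t\in[0,T].
\]
This process is continuous because $\sum_n2^{-n}\xi_n^2<\infty$ a.s.

\begin{prop}
The process $\X$ satisfies \textbf{H1$'$}, and \textbf{H2} with $\qv=0$,
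but not \textbf{H1}. In particular \eqref{ito} holds, with no second order
term, for every $F$ of class $C^{1,2}$ whose Hessians are compact.
\end{prop}

\begin{proof}
Let $g(u)=\min(u,4/u)$. The squared modulus of the $n$-th coordinate of
$\Delta^\eps_s$ is at most $\eps\,\xi_n^2\,g(2^n\eps)$, and summing two
geometric series gives $\sum_ng(2^n\eps)\le8$. Hence $\E V_\eps\le8T$, which
implies \textbf{H1$'$}. If $P_N$ is the projection onto the first $N$
coordinates, the same bound gives
\[
\E\,\|[\X]^\eps(\phi_K)\|_\infty
\le8T\,\|K-P_NKP_N\|+2^{N+1}\eps\,T\,\|K\| .
\]
Letting $\eps\to0$ and then $N\to\infty$ proves \textbf{H2} with $\qv=0$,
because $K$ is compact. Finally, for $2^{-n}\le T/2$, the $n$-th coordinate
alone gives $V_{2^{-n}}\ge\frac T2|e^i-1|^2\,\xi_n^2$. Every subsequence of
$(\xi_n^2)$ is a.s.\ unbounded, so \textbf{H1} fails.
\end{proof}

\appendix
\section{Appendix: Measurability}

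We check that the quantities in the proof of Theorem \ref{thm:ito} are
random variables. Each supremum concerns left- or right-continuous paths
and may be taken over the rational times and $T$, so it is enough to fix
$t$. The quantities $\|H_t-h^m_t\|_\chi$ and $\|H^\eps_t-H_t\|_\chi$ are
continuous functions of $(\X_t,\X_{t+\eps})$. The quantities $V_\eps$,
$A^\eps_t$, $I^\eps_t$, $Q^\eps(H^\eps)_t$ and $Q^\eps(h^m)_t$ are Riemann
integrals of real piecewise continuous processes, and $Q(h^m)_t$ is given
by \eqref{stieltjes}.

Finally, $Q(H)_t$ is a pointwise limit of Riemann sums made of terms
$\langle D^2F(r,\X_r),\qv_u\rangle$. Such a term is measurable, since
$\langle D^2F(r,x),\qv_u\rangle$ is measurable in $\omega$ and continuous in
$x$, and $\X_r$ is a pointwise limit of finitely valued random variables.
The total variation $\|\qv\|_{Var}$ is only used for fixed $\omega$, so its
measurability plays no role.

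\begin{thebibliography}{99}

\bibitem{Bi} P.~Billingsley.
\emph{Convergence of Probability Measures}. Second edition, Wiley, 1999.

\bibitem{CDR} A.~Cosso, C.~Di Girolami and F.~Russo.
Calculus via regularizations in Banach spaces and Kolmogorov-type
path-dependent equations. arXiv:1411.8000, 2014.

\bibitem{DFR} C.~Di Girolami, G.~Fabbri and F.~Russo.
The covariation for Banach space valued processes and applications.
\emph{Metrika} 77 (2014), 51--104. arXiv:1301.5715.

\bibitem{DGR} C.~Di Girolami and F.~Russo.
Generalized covariation for Banach space valued processes, It\^o formula
and applications. \emph{Osaka J. Math.} 51 (2014), 729--785.
arXiv:1012.2484.

\bibitem{Di} N.~Dinculeanu.
\emph{Vector Integration and Stochastic Integration in Banach Spaces}.
Wiley, 2000.

\bibitem{Fo} H.~F\"ollmer.
Calcul d'It\^o sans probabilit\'es. In \emph{S\'eminaire de Probabilit\'es
XV}, Lecture Notes in Math. 850, Springer, 1981, 143--150.

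\bibitem{Hi} Y.~Hirai.
It\^o--F\"ollmer calculus in Banach spaces I: the It\^o formula.
\emph{Electron. J. Probab.} 28 (2023), no.~89, 1--41.

\bibitem{JMP} A.~Jakubowski, J.~M\'emin and G.~Pag\`es.
Convergence en loi des suites d'int\'egrales stochastiques sur l'espace
$\mathbb D^1$ de Skorokhod.
\emph{Probab. Theory Related Fields} 81 (1989), 111--137.

\bibitem{KP} T.~G.~Kurtz and P.~E.~Protter.
Weak convergence of stochastic integrals and differential equations II:
infinite dimensional case. In \emph{Probabilistic Models for Nonlinear
Partial Differential Equations}, Lecture Notes in Math. 1627, Springer,
1996, 197--285.

\bibitem{MP} M.~M\'etivier and J.~Pellaumail.
\emph{Stochastic Integration}. Academic Press, 1980.

\bibitem{RV} F.~Russo and P.~Vallois.
The generalized covariation process and It\^o formula.
\emph{Stochastic Process. Appl.} 59 (1995), 81--104.

\end{thebibliography}

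\end{document}
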